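# Study of Efimov physics with arbitrary nuclear-spin dependence of the three-body force

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Efimov features of two nuclear-spin sublevels of $^7$Li agree within experimental errors. This suggests that true three-body forces are either independent of nuclear spin or unimportant. We bound their effect under the statistical hypothesis that close three-atom collisions mix the rovibrational channels. With $M\gg1$ exit channels into deep dimers, the relative position and the inelasticity $\eta$ of an Efimov resonance differ from values fixed by the pair interactions by at most about $\sinh(2\eta)/\sqrt M$, in root mean square. The bound allows any strength and nuclear-spin dependence of the force and any width of the Feshbach resonance. It needs no repulsive three-body barrier, and its leading constant is optimal. A similar bound holds for the recombination rate at every magnetic field.

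## 1. Introduction

Three bosons with a large scattering length $a$ have a geometric series of trimer states, governed by the exponent $s_0=1.00624$ [1,2]. Short distances enter through a complex three-body parameter. It is usually quoted as the position $a_-$ and the inelasticity $\eta$ of a recombination resonance.

Gross *et al.* [3] measured both quantities in two sublevels of $^7$Li. They found $a_-=-274(12)\,a_0$ for $m_F=1$ and $-280(12)\,a_0$ for $m_F=0$, with compatible inelasticities. They inferred that the short-range physics does not depend on nuclear spin. They left open whether three-body forces are spin independent or simply have little effect. These forces are strong at chemical distances, and they had been expected to shift $a_-$ substantially [4].

For broad Feshbach resonances, $a_-$ has since been found to follow the van der Waals length [5]. The accepted explanation is a repulsive barrier that keeps three atoms apart [6]. Particular model three-body forces have been tested numerically. They gave shifts below one percent in Ref. [7], while in Ref. [8] they could move $a_-$ between about $-8$ and $-10$ van der Waals lengths.

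The barrier argument does not cover $^7$Li, where the inner repulsive wall disappears [9]. The most complete calculations show that lithium is sensitive to short-range three-body spin exchange [10,11]. Reference [10] reproduces the $m_F=1$ data, but it is not converged for $m_F=0$, and it omits nonadditive forces. We know of no general bound on the effect of these forces.

Here we derive such a bound from a different mechanism. A wave that enters a chaotic short-range region has many ways to leave, so little of it returns to interfere in the Efimov channel. This is the idea of the Hauser–Feshbach theory of nuclear reactions [12,13], which has also been applied to ultracold molecules [14]. Absorbing short-range regions have been used as models of molecular collisions and of three-body recombination [15].

Our contribution is an explicit inequality for any long-range dynamics and any spin structure, together with its consequences for Efimov physics. The statistical hypothesis is an assumption, which we do not derive from the Li$_3$ potential surfaces.

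Section 2 states the results and compares them with the lithium data. They rest on an analysis of the short-range reflection, which is given in Section 3. Section 4 contains the conclusions.

## 2. Efimov physics with unknown short-range forces

### 2.1 Long-range and short-range parts of the collision

Consider three atoms with zero orbital angular momentum, at zero energy and $1/a=0$. At large hyperradius $R$, the Efimov channel carries an incoming wave $R^{-is_0}$ and an outgoing wave $R^{is_0}$. Their amplitude ratio is [2]

$$z=e^{-2\eta}\,(|a_-|/\ell)^{-2is_0},\tag{1}$$

where $\ell$ is a fixed unit of length. In the zero-range theory used in Ref. [3], $z$ determines the loss features for both signs of $a$.

We divide configuration space into a *core*, which contains the three-body forces, and an *outer region*. As usual in quantum-defect theory, we keep an arbitrary finite number of flux-normalized channels. The core is described by a symmetric unitary matrix $U$. The outer region also has a symmetric unitary scattering matrix, of which we need three parts:

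- the amplitude $z_A$ for reflection of the Efimov wave before it reaches the core;
- the vector $\phi$ of amplitudes for reaching the core;
- the matrix $r$ that returns waves leaving the core back to it.

The waves $\psi$ entering the core and $\chi$ leaving it obey

$$\psi=\phi+r\chi,\qquad \chi=U\psi .\tag{2}$$

Hence

$$z=z_A+\phi^TG\phi,\qquad G=U(1-rU)^{-1}.\tag{3}$$

Thus $z_A$ is the three-body parameter for a perfectly absorbing core. It defines $a_A$ and $\eta_A$ through Eq. (1), and unitarity gives

$$|\phi|^2\le 1-e^{-4\eta_A}.\tag{4}$$

The quantities $z_A$, $\phi$ and $r$ depend only on the pair potentials and on the hyperfine and Zeeman interactions outside the core. They include the finite width of the Feshbach resonance, overlapping resonances, spin exchange among all three atoms and direct recombination.

We take $\|r\|<1$. No constant below depends on $1-\|r\|$, so closed channels are included as a limit.

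### 2.2 Statistical description of the core

We label the channels of the core by $(b,j,x)$. The class $b$ specifies the total electron spin and the permutation symmetry. The index $j$ labels the spatial (rovibrational) channel, and $x=1,\dots,d_b$ collects the remaining electronic and nuclear spin labels. We make two assumptions.

**(A) Exits.** Class $b$ has $M_b$ spatial *exit* channels, in which an atom and a deep dimer separate without reflection. It also has $n_b$ *slow* channels. The vector $\phi$ and the matrix $r$ are supported on the slow channels and are otherwise arbitrary. Further exit channels may be present.

**(B) Mixing.** The matrix $U$ is random, and $QUQ^T$ has the same distribution as $U$. Here $Q$ is any unitary matrix that acts, within each class, only on the $n_b+M_b$ values of $j$.

Assumption (B) says that the core has no preferred spatial channel. It places no condition on the spins. One example is a spin-independent core, $U=\bigoplus_bU_b\otimes 1$, with independent $U_b$ from the circular orthogonal ensemble (COE). Other examples are a core with unrelated dynamics for each nuclear-spin state, and a core that mixes all spins.

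Let $M=\min_bM_b>2$, $\nu=\max_b(n_b/M_b)$ and $D=\sum_bd_b^2$. Define

$$\gamma=\min\left\{\frac{(1+\nu)M}{M-2},\ \frac{M}{M-2D}\right\},\tag{5}$$

where the second entry is omitted unless $M>2D$. For large $M$, $\gamma$ is close to one if either $\nu\ll1$ or $D\ll M$. We write $\mathbb E$ for the average over $U$, and $u_b$ for the part of a vector $u$ in class $b$.

**Theorem 1.** *Under (A) and (B), any vectors $u$ and $\phi$ supported on the slow channels satisfy*

$$\mathbb E\,|u^TG\phi|^2\le 2\gamma\,|\phi|^2\sum_b\frac{|u_b|^2}{M_b}.\tag{6}$$

*Each amplitude $u^TG\phi$, and the product of any two, has zero mean. The constant 2 is optimal.*

For a core that mixes all channels, we can drop (A) and obtain a lower bound as well. Let $P=|\phi|^2$. Let $\tau$ be the probability of reaching the core, summed over all open asymptotic channels.

**Theorem 2.** *If $U$ belongs to the COE, then for every outer region*

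$$\left|\ \mathbb E|z-z_A|^2-\frac{2P^2}{1+\tau}\ \right|\le\frac{16P}{(1+\tau)^2}.\tag{7}$$

The leading term of Eq. (7) is the known Hauser–Feshbach expression, and exact integral representations exist for this fully mixed case [13]. What Eq. (7) adds is a uniform error bound. It shows that reflection in the exit channels replaces their number by their total transmission.

### 2.3 Efimov features in different sublevels

Let $p_b=|\phi_b|^2/(1-e^{-4\eta_A})$ be the fraction of the loss that an absorbing core takes up through class $b$. By Eq. (4), $p=\sum_bp_b\le1$. Define

$$\sigma=\sinh(2\eta_A)\Big(\gamma\,p\sum_b\frac{p_b}{M_b}\Big)^{1/2}\le\sinh(2\eta_A)\sqrt{\frac{\gamma}{M}}.\tag{8}$$

**Corollary 1.** *Under (A) and (B), in every sublevel,*

$$\eta-\eta_A+is_0\ln\frac{a_-}{a_A}=-\tfrac12\ln(1-2\zeta)=\zeta+O(\zeta^2).\tag{9}$$

*The real and imaginary parts of $\zeta$ have zero mean, are uncorrelated, and have equal variances not exceeding $\sigma^2$. For two sublevels, each part of $\zeta-\zeta'$ has root mean square at most $\sigma+\sigma'$, whatever the relation between their cores.*

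*Proof.* Put $\zeta=(z_A-z)/2z_A$. Equation (9) follows from Eq. (1), with $a_-$ taken in the Efimov period nearest to $a_A$. Theorem 1 gives $\mathbb E\zeta=\mathbb E\zeta^2=0$ and

$$\mathbb E|\zeta|^2\le\tfrac14e^{4\eta_A}\cdot2\gamma(1-e^{-4\eta_A})^2\,p\sum_b\frac{p_b}{M_b}=2\sigma^2 .$$

The vanishing of $\mathbb E\zeta^2$ makes the two variances equal and the covariance zero. The last statement is the triangle inequality. ∎

Markov's inequality gives a version without linearization. For $0<h<1/2$, both shifts in Eq. (9) are at most $-\frac12\ln(1-2h)$ in magnitude, with probability at least $1-2\sigma^2/h^2$.

The observed features lie at moderate $|a|$, so a statement free of the zero-range approximation is also useful. At any field and collision energy $E$, let $Z$ be the block of the scattering matrix that connects three-atom channels. The recombination coefficient $K_3(E)$ for zero orbital angular momentum is proportional to $\mathcal N/E^2$, where $\mathcal N=\mathrm{Tr}(1-Z^\dagger Z)$. A subscript $A$ again denotes the absorbing core.

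**Corollary 2.** *At every field and energy at which (A) and (B) hold,*

$$\mathbb E\left|\frac{K_3}{K_{3,A}}-1\right|\le2\sqrt{\frac\gamma M}+\frac{2\gamma\,\mathcal N_A}{M}.\tag{10}$$

*Proof.* Write $Z=Z_A+Y$, where $Y_{ij}=\phi_i^TG\phi_j$ and $\phi_j$ is the entrance vector of three-atom channel $j$. Unitarity gives $\sum_j|\phi_j|^2\le\mathcal N_A$. We have

$$\mathcal N-\mathcal N_A=-2\,\mathrm{Re}\,X-\mathrm{Tr}\,Y^\dagger Y,\qquad X=\sum_ju_j^TG\phi_j,$$

with $u_j=\sum_i(Z_A)^*_{ij}\phi_i$. Since $\|Z_A\|\le1$, also $\sum_j|u_j|^2\le\mathcal N_A$. Theorem 1 and the triangle and Cauchy–Schwarz inequalities bound both $\mathbb E|X|^2$ and $\mathbb E\,\mathrm{Tr}\,Y^\dagger Y$ by $2\gamma\mathcal N_A^2/M$. Finally, $\mathbb EX^2=0$ gives $\mathbb E(2\,\mathrm{Re}\,X)^2=2\,\mathbb E|X|^2$. ∎

In an ultracold gas $\mathcal N_A\lesssim1$, so the first term dominates. Equation (10) holds at each field separately. The relation between the features at $a>0$ and $a<0$ is therefore protected even if $U$ changes completely across the Feshbach resonance.

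Table I gives the size of the bound for $^7$Li. Section 3.3 estimates $M_b\gtrsim500$ for the electronic doublet classes and $M_b\sim100$ for the quartet classes. Recombination proceeds mainly through the singlet Feshbach level [10], which forms a doublet with the third atom. This favors the larger number.

| State | Measured $\eta_-$ | Relative error of $a_-$ | $\sigma$ for $M=500$ | $\sigma$ for $M=100$ |
|---|---|---|---|---|
| $m_F=1$ | 0.253(62) | 0.044 | 0.024 | 0.053 |
| $m_F=0$ | 0.180(48) | 0.043 | 0.016 | 0.037 |

*Table I. Data of Ref. [3] and estimates from Eq. (8), with $\eta_A$ replaced by the measured $\eta_-$ and $p=\gamma=1$. The last two columns scale as $p\sqrt\gamma$.*

For doublet-dominated capture, the core moves each resonance by about two percent or less, which is half the experimental error. If all the loss went through the quartet, the bound would be comparable to that error.

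These results bear directly on the argument of Ref. [3], which treats the pair interactions of the two sublevels as equivalent. If their outer regions give the same $z_A$, Corollary 1 yields the observed agreement, even for statistically independent cores. Under (A) and (B), therefore, three-body forces have little effect whether or not they depend on nuclear spin. Agreement at the present precision does not establish their spin independence.

## 3. Characterization of the short-range reflection

### 3.1 Cores with arbitrary spin structure

We prove Theorem 1. Set $|\phi|=1$. For functions of $U$, write $\langle f,g\rangle=\mathbb E\,f^\dagger g$ and $\|f\|^2=\langle f,f\rangle$. Split $\chi=G\phi$ into its slow part $\chi_{\rm sl}$ and its exit part $\chi_{\rm ex}$.

**Means and flux.** Let $V$ be the block of $U$ between slow channels. By (A), $\psi=\sum_{l\ge0}(rV)^l\phi$, so $\psi$ depends only on $V$. Also, $\chi_{\rm sl}=V\psi$ is a uniformly convergent power series in $V$ with no constant term.

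By (B), $V$ and $e^{i\theta}V$ have the same distribution. This proves the statements about zero means. Equation (2) then gives

$$\|\psi\|^2\le1+\|\chi_{\rm sl}\|^2,\qquad \|\chi_{\rm ex}\|^2=\|\psi\|^2-\|\chi_{\rm sl}\|^2\le1.\tag{11}$$

**Comparison of a slow channel with an exit.** Fix a class $b$. Let $E_{jk}$ be the derivation that replaces one spatial index $k$ of that class by $j$. With class and spin labels suppressed,

$$E_{jk}U_{lm}=\delta_{kl}U_{jm}+\delta_{km}U_{lj}.$$

The operator $N_j=E_{jj}$ counts the occurrences of $j$ in a monomial, and $[E_{jk},E_{kj}]=N_j-N_k$.

The combinations $E_{jk}-E_{kj}$ and $i(E_{jk}+E_{kj})$ generate the transformations in (B). They are therefore anti-Hermitian, which means $E_{jk}^\dagger=E_{kj}$. In particular, the $N_j$ are commuting, nonnegative Hermitian operators.

Let $j\ne k$, and let $f$ satisfy $N_kf=f$ and $N_jf=qf$. Then $g=E_{jk}f$ contains no index $k$, so $E_{jk}g=0$. The commutator gives $\|E_{kj}g\|^2=(q+1)\|g\|^2$. Hence

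$$\|g\|^2=\langle E_{kj}g,f\rangle\le\sqrt{q+1}\,\|g\|\,\|f\|.$$

Different values of $q$ give orthogonal $f$ and orthogonal $g$. Thus $\|E_{jk}f\|^2\le\langle f,(N_j+1)f\rangle$ whenever $N_kf=f$.

Now take $j$ slow and $k$ one of the $M_b$ exits. Since $\psi$ contains no exit index, $N_k\chi_{bkx}=\chi_{bkx}$ and $E_{jk}\chi_{bkx}=\chi_{bjx}$. Summing the inequality over $k$ and restoring the class label, we obtain

$$M_b\,\|\chi_{bjx}\|^2\le\sum_{k}\langle\chi_{bkx},(N_{bj}+1)\chi_{bkx}\rangle .\tag{12}$$

**A balance equation.** Let $J$ be any set of slow pairs $(b,j)$. Let $\Pi_J$ project on these channels, with all spin labels, and put $N_J=\sum_JN_{bj}$. Then $N_JU=\Pi_JU+U\Pi_J$. The product rule and the unitarity of $U$ give

$$\langle\chi,N_J\chi\rangle=\|\Pi_J\chi\|^2+\|\Pi_J\psi\|^2+\langle\psi,N_J\psi\rangle .$$

The constant contraction $r$ commutes with $N_J$, and $N_J\phi=0$. So $\langle\psi,N_J\psi\rangle\le\langle\chi_{\rm sl},N_J\chi_{\rm sl}\rangle$, and

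$$\langle\chi_{\rm ex},N_J\chi_{\rm ex}\rangle\le w_J,\qquad w_J\equiv\|\Pi_J\chi\|^2+\|\Pi_J\psi\|^2 .\tag{13}$$

**The amplitude.** Regard $u_b$ as an $n_b\times d_b$ matrix. The assumptions are preserved by unitary changes of the slow spatial basis and of the spin basis. By the singular value decomposition, we may therefore take each $u_b$ diagonal.

Let $J$ consist of the pairs $(b,i)$ with $i\le\min(n_b,d_b)$. Equations (11)–(13) give $\sum_JM_b\|\chi_{bii}\|^2\le1+w_J$. By the Cauchy–Schwarz inequality,

$$\|u^T\chi\|^2\le(1+w_J)\sum_b\frac{|u_b|^2}{M_b}.\tag{14}$$

It remains to show that $1+w_J\le2\gamma$.

For the first entry in Eq. (5), put $w=\|\chi_{\rm sl}\|^2+\|\psi\|^2\ge w_J$. Divide Eq. (12) by $M_b$, sum over all slow channels, and use Eq. (13) for the set of all slow pairs. This gives $\|\chi_{\rm sl}\|^2\le\nu+w/M$. By Eq. (11), $w\le1+2\nu+2w/M$. Therefore

$$1+w_J\le1+\frac{(1+2\nu)M}{M-2}\le\frac{2(1+\nu)M}{M-2}.$$

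For the second entry, let $K$ be the maximum of $\|u^T\chi\|^2$ over slow unit vectors $u$. The rank of $\Pi_J$ is at most $D$, and every row of $r$ has norm at most one. Using $\mathbb E\chi_{\rm sl}=0$, we get $\|\Pi_J\chi\|^2\le DK$ and $\|\Pi_J\psi\|^2\le1+DK$. Equation (14) then gives $MK\le2+2DK$. For $M>2D$ it follows that

$$1+w_J\le2+2DK\le\frac{2M}{M-2D}.$$

This proves Eq. (6).

**Optimality.** Take one class with $n_b=d_b=1$ and $r=0$, and let $U$ belong to the COE of dimension $M+1$. Then $\mathbb E|U_{11}|^2=2/(M+2)$, while Eq. (6) gives $2/(M-2)$. The ratio tends to one. ∎

### 3.2 Analysis of partially reflecting exits

We prove Theorem 2 by a maximum principle. Write the outer scattering matrix as

$$\Sigma=\begin{pmatrix}S_A&t^T\\ t&r\end{pmatrix}.$$

The first block refers to the asymptotic channels, and channel 1 is the Efimov channel. Put $T=1-S_AS_A^\dagger=t^Tt^*$. Then $\phi=te_1$, $P=T_{11}$ and $\tau=\mathrm{Tr}\,T$. In this proof we also allow $\|r\|=1$.

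The full matrix $S=S_A+t^TGt$ is defined and unitary for almost every $U$. Replacing $U$ by $\lambda U$ gives a bounded analytic function of $\lambda$ in the unit disk. Phase invariance of the COE therefore gives $\mathbb ES=S_A$.

Unitarity of the first column now shows that $W=\mathbb E|z-z_A|^2$ obeys $0\le W\le P$. By dominated convergence, $W$ is continuous on the compact set of symmetric unitary $\Sigma$ of given dimensions.

Put

$$y=\frac1{1+\tau},\qquad f_1=2P^2y,\qquad f_2=16Py^2,\qquad F_\pm=\pm(W-f_1)-f_2 .$$

We must show that $F_\pm\le0$. This holds if $P=0$ or $y\ge1/4$, because then $f_2\ge W$ and $f_2\ge f_1$. A positive maximum would thus occur at a point with $P>0$ and $y<1/4$. We show that no such point is a local maximum.

**Variation of the outer region.** Let $L$ be the dimension of $U$. Surround the core by a lossless layer with a small symmetric reflection matrix $\delta$. If the layer is counted as part of the outer region, it changes $S_A$ to

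$$S_A(\delta)=S_A+t^T\delta(1-r\delta)^{-1}t .$$

If it is counted as part of the core, it multiplies the COE measure by the Poisson kernel [16]

$$\rho=\left[\frac{\det(1-\delta^\dagger\delta)}{|\det(1-\delta^\dagger U)|^2}\right]^{(L+1)/2}.$$

Choose $\delta=\phi^*\beta^T+\beta\phi^\dagger$ with $\beta\in\mathbb C^L$. Write $\partial_j=\partial/\partial\beta_j$ and $\Delta=\sum_j\partial^2/\partial\beta_j\partial\beta_j^*$, both evaluated at $\beta=0$.

One has $\Delta\,\mathrm{Tr}\,\delta^\dagger\delta=2(L+1)P$ and $\sum_j|\partial_j\mathrm{Tr}\,U^\dagger\delta|^2=4P$. Hence

$$\Delta\rho=-\frac{L+1}2\cdot2(L+1)P+\frac{(L+1)^2}4\cdot4P=0,$$

which is one of Hua's equations [16]. So $\Delta\,\mathbb E|z|^2=0$. Since $z_A$ is holomorphic in $\beta$, with $\partial_jz_A=2P\phi_j$,

$$\Delta W=-4P^3.\tag{15}$$

**Derivatives of $P$ and $\tau$.** Define $m_k=(T^k)_{11}$ and $g_k=m_k-m_{k+1}$. From $0\le T\le1$ we have $0\le g_3\le g_2\le g_1$ and $m_2\ge P^2$.

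Put $v=Te_1$, $s=S_Ae_1$ and $c_j=t^Te_j$. Then

$$\partial_jS_A=vc_j^T+c_jv^T,\qquad\sum_jc_jc_j^\dagger=T,\qquad S_Av^*=Ts,\qquad s^\dagger T^ks=g_k .$$

The last two identities follow from $S_AT^*=TS_A$. The first two give $\Delta T=-(\tau vv^\dagger+vv^\dagger T+Tvv^\dagger+m_2T)$, so

$$\Delta P=-P(\tau P+3m_2),\qquad\Delta\tau=-2(\tau m_2+m_3).\tag{16}$$

The first derivatives follow from $\partial_jT=-(\partial_jS_A)S_A^\dagger$:

$$\partial_jP=-[Ps+(v^\dagger s)e_1]^\dagger c_j,\qquad\partial_j\tau=-2(Ts)^\dagger c_j .$$

The Cauchy–Schwarz inequality gives $|v^\dagger s|^2\le Pg_1$ and $|e_1^\dagger T^2s|^2\le Pg_3$. Consequently,

$$\begin{aligned}
\sum_j|\partial_jP|^2&=P^2g_1+3P|v^\dagger s|^2\le4P^2g_1,\\
\sum_j|\partial_j\tau|^2&=4g_3\le4g_1,\\
\mathrm{Re}\sum_j\partial_jP\,(\partial_j\tau)^*&\ge2P\big(g_2-\sqrt{g_1g_3}\big)\ge-\tfrac12Pg_1 .
\end{aligned}\tag{17}$$

**The maximum principle.** The chain rule, with $\tau y=1-y$, gives

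$$\frac{4P^3+\Delta f_1}{P^2y}=4P-8m_2-4yg_2+H,$$

where $H$ collects the second derivatives of $f_1$. Since $f_1$ is convex in $(P,\tau)$, $H\ge0$. Equation (17) and $y<1/4$ give $H\le(16+4y+16y^2)g_1\le18g_1$. Using $g_1=P-m_2$, we find

$$-4P\le\frac{4P^3+\Delta f_1}{P^2y}\le22P-26P^2.\tag{18}$$

In the same way,

$$\begin{aligned}\frac{\Delta f_2}{16}&\le-P^2y(1-y)+Py^2\big[m_2+(2y+24y^2)g_1\big]\\&\le P^2y\,[-1+y(3-P)]\le-\tfrac14P^2y(1+P).\end{aligned}\tag{19}$$

Combining Eqs. (15), (18) and (19),

$$\Delta F_+\ge P^2y\,(26P^2-18P+4)>0,\qquad\Delta F_-\ge4P^2y>0 .$$

The quadratic is positive because $18^2<4\cdot26\cdot4$. At a local maximum $\Delta F_\pm\le0$, so there is no positive maximum. ∎

### 3.3 Number of exit channels in lithium

The following rough count is used only for Table I. At zero total orbital angular momentum, each dimer level $(v,j)$ supplies one atom–dimer channel. Its partial wave is $j$, and its kinetic energy equals the binding energy.

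Singlet $^7$Li$_2$ has $D_e\approx8517$, $\omega_e\approx351.4$ and $B_e\approx0.673$ cm$^{-1}$ [17]. The harmonic rigid-rotor formula, which underestimates the binding, puts all 976 levels with $v\le15$ and $j\le60$ at least 600 cm$^{-1}$ below threshold.

For an atom–dimer dispersion coefficient $2C_6\approx2790$ atomic units, the centrifugal barrier at $j=60$ is about 160 cm$^{-1}$. These channels are therefore well above their barriers. Permutation symmetry removes at most about half of them, which leaves $M_b\gtrsim500$ for each doublet class.

The quartet connects only to triplet dimers. Their well supports eleven vibrational levels, with $j$ up to about 30 in the lowest. This gives $M_b$ of order 100.

## 4. Conclusions

If close three-atom collisions mix the rovibrational channels, the position and width of an Efimov resonance are fixed by the pair interactions up to a statistical error of at most $\sinh(2\eta_A)\sqrt{\gamma/M}$. This holds in every sublevel and for any nuclear-spin dependence of the three-body force. It also holds when there is no repulsive barrier, as in $^7$Li. Under this hypothesis, the alternative left open by Gross *et al.* is decided: three-body forces have little effect, regardless of their spin dependence.

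We have not calculated $z_A$, nor shown that it is exactly equal for the two lithium resonances, whose widths differ. That question is now reduced to a calculation with known pair potentials and an absorbing core, which needs no Li$_3$ potential surface. Such a calculation would also test the mixing hypothesis, since its loss curves should match the true ones within Eq. (10).

## References

1. V. Efimov, Phys. Lett. B **33**, 563 (1970).
2. E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).
3. N. Gross, Z. Shotan, O. Machtey, S. Kokkelmans and L. Khaykovich, C. R. Phys. **12**, 4 (2011).
4. J. P. D'Incao, C. H. Greene and B. D. Esry, J. Phys. B **42**, 044016 (2009).
5. M. Berninger *et al.*, Phys. Rev. Lett. **107**, 120401 (2011).
6. J. Wang, J. P. D'Incao, B. D. Esry and C. H. Greene, Phys. Rev. Lett. **108**, 263001 (2012); P. Naidon, S. Endo and M. Ueda, Phys. Rev. A **90**, 022106 (2014).
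7. Y. Wang and P. S. Julienne, Nat. Phys. **10**, 768 (2014).
8. C. Langmack, R. Schmidt and W. Zwerger, Phys. Rev. A **97**, 033623 (2018).
9. Y. Yudkin, R. Elbaz, J. P. D'Incao, P. S. Julienne and L. Khaykovich, Nat. Commun. **15**, 2127 (2024).
10. J. van de Kraats, D. J. M. Ahmed-Braun, J.-L. Li and S. J. J. M. F. Kokkelmans, Phys. Rev. Lett. **132**, 133402 (2024).
11. P. J. P. Kersbergen *et al.*, arXiv:2612.35820.
12. W. Hauser and H. Feshbach, Phys. Rev. **87**, 366 (1952).
13. J. J. M. Verbaarschot, H. A. Weidenmüller and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985); G. E. Mitchell, A. Richter and H. A. Weidenmüller, Rev. Mod. Phys. **82**, 2845 (2010).
14. M. Mayle, B. P. Ruzic and J. L. Bohn, Phys. Rev. A **85**, 062712 (2012); A. Christianen, G. C. Groenenboom and T. Karman, arXiv:2108.02724. For evidence of chaos in alkali atom–dimer collisions, see J. F. E. Croft and J. L. Bohn, Phys. Rev. A **89**, 012714 (2014).
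15. Z. Idziaszek and P. S. Julienne, Phys. Rev. Lett. **104**, 113202 (2010); P. K. Sørensen, D. V. Fedorov, A. S. Jensen and N. T. Zinner, Phys. Rev. A **88**, 042518 (2013).
16. L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, 1963); P. A. Mello, P. Pereyra and T. H. Seligman, Ann. Phys. **161**, 254 (1985); P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).
17. K. P. Huber and G. Herzberg, *Constants of Diatomic Molecules* (Van Nostrand Reinhold, 1979); R. J. Le Roy *et al.*, J. Chem. Phys. **131**, 204309 (2009).
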